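\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact interaction propagators for fourth-order coherent state complex Langevin simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a fourth-order discretization of the bosonic coherent state path integral that uses the same fields and Fourier transforms as the first-order action of Kiely, McGarrigle, and Fredrickson. The contact interaction is exponentiated exactly, with a time step that alternates between $\Delta(1+i/\sqrt3)$ and its complex conjugate. We prove that the integral converges absolutely for every $\Delta$, and that on a fixed spatial grid the error in the grand potential is $\mathcal O(\Delta^4)$ uniformly down to zero temperature. We also prove that the Langevin dynamics is linearly stable about the interacting mean-field state for every $\Delta$. The first-order action, in comparison, has a divergent integral and an unstable condensate once $\Delta\mu>1$. We compare the two actions analytically for the Bogoliubov spectrum and the two-body energy.
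\end{abstract}

\maketitle

\section{Introduction}

Path integral simulations give the thermodynamics of interacting bosons without mean-field approximations~\cite{ceperley}. Their memory and run time grow with the number $N_\tau$ of slices into which the imaginary-time interval $(0,\beta)$ is cut. It therefore matters how quickly the error falls with the step $\Delta=\beta/N_\tau$, and how large a step the sampling algorithm tolerates. Higher order usually costs extra slices, extra fields, or force-gradient terms. Here we raise the order of the coherent state path integral from one to four by changing a single local function in the action.

Coherent state complex Langevin (CSCL) sampling~\cite{delaney,heinen} is suited to large, moderately interacting gases. It applies to systems with a sign problem, such as rotating and spin-orbit-coupled condensates~\cite{hayata,attanasio,mcgarrigle}. The textbook action is unstable unless $\Delta$ resolves the largest kinetic energy on the grid. Kiely, McGarrigle, and Fredrickson~\cite{kiely} removed this restriction by propagating the kinetic term exactly. Their action is first-order accurate and is, to our knowledge, the best now available for CSCL. They suggested that second order could be reached by adding Hubbard-Stratonovich fields.

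Splittings with real positive steps cannot exceed second order~\cite{sheng,suzuki91}. In the coordinate basis this barrier is avoided by adding a double commutator to the potential~\cite{takahashi,chin,higer}. It can also be avoided with complex steps. The two-stage composition with weights $1/2\pm i\sqrt3/6$ is of third order~\cite{suzuki90,bandrauk}, and it is known to gain an order when its leading error is projected out~\cite{chambers,prosen,blanes}. Complex splittings have been tested in auxiliary-field Monte Carlo for fermions~\cite{goth}. On the rigorous side, convergent coherent state integrals have been built with field cutoffs~\cite{balaban} and through auxiliary fields~\cite{salmhofer}.

In this work we combine that two-stage composition with the exact coherent state matrix element of the contact interaction. In a trace its kinetic steps become real and equal, so the kinetic part of the algorithm of Ref.~\cite{kiely} is untouched. The splitting coefficients are not new, and neither is evaluating the interaction in the occupation basis~\cite{hebert}. Our contribution is the resulting local action, together with proofs of its convergence, its accuracy, and its stability about the interacting state. We also give a choice of the complex step that removes the leading two-body error at any $\Delta$. All results are analytical; we report no simulations.

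\section{Preliminaries}

We work on a simulation grid of $M$ cells with $s$ boson components. The operator $\hat n_\sigma(r)=\hat\psi^\dagger_\sigma(r)\hat\psi_\sigma(r)$ counts the particles of component $\sigma$ in cell $r$. The Hamiltonian is $\hat H=\hat H_0+\hat H_1$, with
\begin{equation}
\hat H_0=\hat\psi^\dagger\cdot h\,\hat\psi,\qquad
\hat H_1=\sum_r v(\hat n(r)),\qquad
v(n)=\frac12\sum_{\sigma\sigma'}U_{\sigma\sigma'}n_\sigma(n_{\sigma'}-\delta_{\sigma\sigma'})-\mu\sum_\sigma n_\sigma .
\label{eq:H}
\end{equation}
Here $h$ is any Hermitian matrix, so it may contain a trap, rotation, or spin-orbit coupling. We arrange $h\ge0$ by moving a constant into $\mu$. The couplings $U_{\sigma\sigma'}$ are the contact strengths divided by the cell volume. We assume $U_{\sigma\sigma'}=U_{\sigma'\sigma}\ge0$ and $U_{\sigma\sigma}>0$. Both interacting models of Ref.~\cite{kiely} have this form. The main text displays formulas for $s=1$, and Appendix~\ref{app:kernel} gives the general case. We write $\mathcal Z=\Tr e^{-\beta\hat H}=e^{-\beta\Omega}$ and take $N_\tau$ even.

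Let $|\phi\rangle=\exp(\phi\cdot\hat\psi^\dagger)|0\rangle$ be an unnormalized coherent state~\cite{negele}. A choice of propagators $\hat B_j$ for the slices defines an action through
\begin{equation}
e^{-S}=\prod_{j=0}^{N_\tau-1}e^{-\phi_j^*\cdot\phi_j}\langle\phi_j|\hat B_j|\phi_{j-1}\rangle ,
\label{eq:weight}
\end{equation}
with $j$ periodic. CSCL treats $\phi$ and $\phi^*$ as independent fields and evolves them in a fictitious time $t$,
\begin{equation}
\partial_t\phi_j=-\frac{\partial S}{\partial\phi_j^*}+\eta_j,\qquad
\partial_t\phi_j^*=-\frac{\partial S}{\partial\phi_j}+\eta_j^*,
\label{eq:CL}
\end{equation}
where $\eta_j$ and $\eta_j^*$ are conjugate white noises~\cite{delaney}.

The method of Ref.~\cite{kiely} rests on the identity $e^{-\Delta\hat H_0/2}|\phi\rangle=|\phi'\rangle$. We define
\begin{equation}
\phi'=e^{-\Delta h/2}\phi,\qquad (\phi^*)'=\phi^*e^{-\Delta h/2},\qquad
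x_j(r)=(\phi_j^*)'(r)\,\phi'_{j-1}(r).
\end{equation}
Both their action and ours can be written as
\begin{equation}
S=\sum_j\phi_j^*\cdot\big(\phi_j-e^{-\Delta h}\phi_{j-1}\big)+\sum_{j,r}\mathcal U_j\big(x_j(r)\big).
\label{eq:S}
\end{equation}
The first-order action has
\begin{equation}
\mathcal U_j(x)=\Delta\big(\tfrac12Ux^2-\mu x\big).
\label{eq:old}
\end{equation}

The stability guarantee of Ref.~\cite{kiely} concerns the first sum in Eq.~(\ref{eq:S}). The second sum causes two difficulties, which can be seen in the uniform gas. First, take constant fields with $\phi_j=A$ on even slices and $\phi_j=iA$ on odd slices, where $A$ is real. Then $\re S=N_\tau M(A^2-\Delta UA^4/2)$. The quartic term stays negative on an open cone of configurations, so the integral is not absolutely convergent for any $\Delta$. Second, the condensate $x=\mu/U$ has a perturbation that grows under Eq.~(\ref{eq:CL}) at the rate $2(\Delta\mu-1)$ (Appendix~\ref{app:bench}). Stability thus still requires $N_\tau\ge\beta\mu$. The interacting benchmarks of Ref.~\cite{kiely} satisfy this condition, but it becomes restrictive at low temperature.

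\section{Improved algorithm}

For a real parameter $\theta$, we set
\begin{equation}
a_j=1+i(-1)^j\theta,\qquad
\hat B_j=e^{-\Delta\hat H_0/2}\,e^{-a_j\Delta\hat H_1}\,e^{-\Delta\hat H_0/2}.
\label{eq:B}
\end{equation}
The even slices carry an operator $\hat B$ and the odd slices carry $\hat B^\dagger$. For $\theta=1/\sqrt3$, the product $\hat B\hat B^\dagger$ is unitarily equivalent to the composition of Refs.~\cite{suzuki90,bandrauk}.

We do not expand the middle factor. Since $\hat H_1$ is diagonal in the occupation numbers,
\begin{equation}
\langle\phi_j|\hat B_j|\phi_{j-1}\rangle=\prod_rF_j\big(x_j(r)\big),\qquad
F_j(x)=\sum_{n=0}^\infty e^{-a_j\Delta v(n)}\frac{x^n}{n!}.
\label{eq:F}
\end{equation}
The new action is therefore Eq.~(\ref{eq:S}) with
\begin{equation}
\boxed{\ \mathcal U_j(x)=x-\ln F_j(x).\ }
\label{eq:new}
\end{equation}
Up to a rescaling of $x$, $F_j$ is the deformed exponential function~\cite{morris}. It is entire and satisfies $F_j'(x)=e^{a_j\Delta\mu}F_j(e^{-a_j\Delta U}x)$. The forces are
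\begin{equation}
\frac{\partial S}{\partial\phi_j^*}=\phi_j-e^{-\Delta h/2}\Big[\frac{F_j'(x_j)}{F_j(x_j)}\,\phi'_{j-1}\Big],\qquad
\frac{\partial S}{\partial\phi_{j-1}}=\phi_{j-1}^*-\Big[\frac{F_j'(x_j)}{F_j(x_j)}\,(\phi_j^*)'\Big]e^{-\Delta h/2},
\label{eq:force}
\end{equation}
where the products in brackets are taken cell by cell. No branch of the logarithm has to be chosen.

The stored fields, the applications of $e^{-\Delta h/2}$, and the quadratic part of the action are those of Ref.~\cite{kiely}. The only added work is one evaluation of $F_j'/F_j$ per cell and slice. This function can be tabulated, or summed with a number of terms set by the occupancy of a cell. The action has three properties, which hold for any $s$.

\medskip\noindent
\emph{(I) Convergence.} For every $\Delta>0$ and every real $\theta$, the path integral converges absolutely, and
\begin{equation}
\mathcal Z_\Delta\equiv\int\mathcal D(\phi^*,\phi)\,e^{-S}=\Tr(\hat B\hat B^\dagger)^{N_\tau/2}\ge1 .
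\label{eq:ZD}
\end{equation}
The proof is in Appendix~\ref{app:kernel}.

\medskip\noindent
\emph{(II) Fourth-order accuracy.} Suppose that $|\theta|\le1$ and $|3\theta^2-1|\le c_0\Delta^2$ for some constant $c_0$. This includes $\theta=1/\sqrt3$. Fix $\beta_0>0$ and write $\mathcal Z_\Delta=e^{-\beta\Omega_\Delta}$. Then
\begin{equation}
|\Omega_\Delta-\Omega|\le C\Delta^4\qquad\text{for all }\beta\ge\beta_0\text{ and all even }N_\tau .
\label{eq:acc}
\end{equation}
The constant $C$ depends only on $\hat H$ (including its grid), $c_0$, and $\beta_0$. At fixed $\beta$, the error is also $\mathcal O(\Delta^4)$ in every derivative of $\Omega_\Delta$ with respect to a source for a number-conserving one- or two-body operator. The proof is in Appendix~\ref{app:error}.

\medskip
To state the last property, we need the mean-field functional of the discretized theory,
\begin{equation}
f(\phi_{\rm e},\phi_{\rm o})=\tfrac12|\phi_{\rm e}|^2+\tfrac12|\phi_{\rm o}|^2-\ln\big|\langle\phi_{\rm e}|\hat B|\phi_{\rm o}\rangle\big| .
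\label{eq:f}
\end{equation}
At $\Delta=0$ it equals $|\phi_{\rm e}-\phi_{\rm o}|^2/2$. For $\phi_{\rm e}=\phi_{\rm o}$ it equals $\Delta$ times the Gross-Pitaevskii energy, up to $\mathcal O(\Delta^2)$.

\medskip\noindent
\emph{(III) Linear stability of the interacting state.} Let $\Delta>0$ and the real parameter $\theta$ be arbitrary. Each critical point of $f$ gives a fixed point of the noiseless Eq.~(\ref{eq:CL}), with $\phi_{\rm e}$ on even slices and $\phi_{\rm o}$ on odd slices. This fixed point is linearly stable if and only if the Hessian of $f$ is positive semidefinite. In that case no complex perturbation grows in norm under the linearized flow, even transiently. Moreover, $f$ always attains a global minimum, which is therefore stable and maximizes $|e^{-S}|$ over the integration domain. For the uniform one-component gas with $\mu>0$, the minimum is attained by a uniform condensate. The proof is in Appendix~\ref{app:stab}.

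\medskip
Property (III) includes the interaction and makes no assumption of translation invariance or of a real $h$. It covers any local minimum of $f$, whether it describes a trapped cloud, a vortex lattice, or stripes.

Observables follow by differentiating the action with respect to a source. One-body operators can be added to $\hat H_0$, and functions of the occupations to $\hat H_1$. For example, the occupation of a cell and its interaction energy have the fourth-order estimators
\begin{equation}
\tilde n(r)=\frac1{N_\tau}\sum_ja_j\frac{x_jF_j'(x_j)}{F_j(x_j)},\qquad
\tilde e_{\rm int}(r)=\frac{U}{2N_\tau}\sum_ja_j\frac{x_j^2F_j''(x_j)}{F_j(x_j)} .
\end{equation}

\section{Results}

We compare the two actions for the uniform one-component gas. Its dispersion obeys $\epsilon_0=0$ and $\epsilon_k=\epsilon_{-k}>0$ for $k\ne0$. The formulas in this section are weak-coupling expansions, derived in Appendix~\ref{app:bench}. Properties (I)--(III) do not depend on them.

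We begin with the Bogoliubov limit, $U\to0$ at fixed $\mu>0$. The quasiparticle energy $E_k$, defined by the decay of fluctuations in imaginary time, satisfies
\begin{equation}
\cosh2\Delta E_k=\cosh2\Delta\epsilon_k+(\kappa_++\kappa_-)\sinh2\Delta\epsilon_k+2\kappa_+\kappa_-\sinh^2\Delta\epsilon_k .
\label{eq:bog}
\end{equation}
The first-order action has $\kappa_\pm=\Delta\mu/(1-\Delta\mu)$, and the new action has $\kappa_\pm=(1\pm i\theta)\Delta\mu$. Expanding in $\Delta$ gives
\begin{equation}
E_k^2-(\epsilon_k^2+2\mu\epsilon_k)=
\begin{cases}
2\Delta\mu^2\epsilon_k+\mathcal O(\Delta^2), & \text{first-order action},\\[3pt]
-\frac4{45}\Delta^4\mu^2\epsilon_k^3(\epsilon_k+4\mu)+\mathcal O(\Delta^6), & \text{new action, }\theta^2=\frac13 .
\end{cases}
\end{equation}
As $\epsilon_k\to0$, Eq.~(\ref{eq:bog}) becomes $E_k^2\simeq(\kappa_++\kappa_-)\epsilon_k/\Delta$. The new action therefore gives the Bogoliubov sound velocity exactly, for every $\Delta$ and $\theta$. The first-order action overestimates it by the factor $(1-\Delta\mu)^{-1/2}$. This is a $7\%$ error at $\Delta\mu=1/8$, the coarsest step used for this gas in Ref.~\cite{kiely}, and it diverges at the stability threshold.

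We next test the high-momentum modes, which renormalize the coupling. At $\mu=0$, the ground state energy of two particles has the second-order term
\begin{equation}
E^{(2)}=-\frac{U^2}{M^2}\sum_{k\ne0}\frac{w(\Delta\epsilon_k)}{2\epsilon_k},
\label{eq:E2}
\end{equation}
with $w=1$ in the exact theory. The first-order action has $w(u)=2u/(e^{2u}-1)=1-u+\cdots$, apart from a single additional $k=0$ term. The new action has
\begin{equation}
w(u)=u\,(\coth u-\theta^2\tanh u).
\label{eq:w}
\end{equation}
At $\theta^2=1/3$ this is $1+\frac4{45}u^4+\cdots$, so the order in Eq.~(\ref{eq:acc}) is exactly four.

Equation~(\ref{eq:w}) also shows that $\theta^2=1/3$ gives too much weight to modes with $\Delta\epsilon_k\gg1$. Such modes are common when $N_\tau$ is small. Following the practice of tuning a transfer matrix to two-body data~\cite{endres}, we can choose
\begin{equation}
\theta_*^2=\frac{\sum_{k\ne0}\big[\coth\Delta\epsilon_k-1/(\Delta\epsilon_k)\big]}{\sum_{k\ne0}\tanh\Delta\epsilon_k}.
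\label{eq:tune}
\end{equation}
With this choice $E^{(2)}$ is exact for every $\Delta$ and every grid. The inequality $0<\coth u-1/u<\tanh u$ gives $0<\theta_*^2<1$, and a Taylor expansion gives $\theta_*^2=1/3+\mathcal O(\Delta^2)$. Hence properties (I)--(III) all hold for $\theta_*$, and the sound velocity remains exact. We recommend this choice when the step does not resolve the largest kinetic energy.

\section{Discussion}

On a given grid, a tolerance $\delta$ in the grand potential is reached with $N_\tau=\mathcal O(\beta\delta^{-1/4})$ slices, where a first-order action needs of order $\beta\delta^{-1}$. The stability condition $N_\tau\ge\beta\mu$ is gone as well, so accuracy alone sets the step. For $\theta^2=1/3$ and fixed $\beta$, Appendix~\ref{app:error} also gives
\begin{equation}
\Omega_\Delta=\Omega+\Delta^4\langle\hat R_5\rangle+\mathcal O(\Delta^6),
\label{eq:lead}
\end{equation}
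where $\hat R_5$ is a fixed combination of fourfold commutators of $\hat H_0$ and $\hat H_1$. Two runs can therefore be combined into the sixth-order estimate $(16\Omega_{\Delta/2}-\Omega_\Delta)/15$.

The constant in Eq.~(\ref{eq:acc}) depends on the grid. For short-range $h$ the operator $\hat R_5$ is a sum of local terms, but we have not proved a bound on the error per cell that is uniform in the volume. The exact on-site propagator also saturates when $\Delta U\gtrsim1$. Since $U$ grows as the cells shrink, the grid should not be refined indefinitely at fixed $\Delta$. For orientation, the one-component parameters of Ref.~\cite{kiely} give $\Delta U\approx0.03$ at $N_\tau=4$.

As in Ref.~\cite{kiely}, the stability we establish is linear. It does not prove that the noisy process converges to the path integral. The forces in Eq.~(\ref{eq:force}) have poles at the zeros of $F_j$. These lie away from the saddle point, but poles can bias a complex Langevin process that comes close to them~\cite{poles}. A simulation should monitor the distribution of the drift.

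\section{Conclusion}

Replacing Eq.~(\ref{eq:old}) by Eq.~(\ref{eq:new}) makes the coherent state path integral absolutely convergent, fourth-order accurate, and linearly stable about its interacting mean-field state at every step size. No fields or transforms are added. The closed form of the action relies on the interaction being on-site, so long-range forces would need a different evaluation of the interaction propagator. The main open questions are a volume-uniform version of Eq.~(\ref{eq:acc}) and the nonlinear behavior of the Langevin process at strong coupling.

\appendix

\section{Exact interaction propagator and convergence}
\label{app:kernel}

Here we prove property (I). The occupation amplitudes of $|\phi\rangle$ are $\prod_{r,\sigma}\phi_\sigma(r)^{n_\sigma(r)}/\sqrt{n_\sigma(r)!}$. Inserting the occupation basis between the propagated states gives Eq.~(\ref{eq:F}), with
\begin{equation}
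F_j(x)=\sum_{n_1,\dots,n_s\ge0}e^{-a_j\Delta v(n)}\prod_\sigma\frac{x_\sigma^{n_\sigma}}{n_\sigma!},\qquad
x_\sigma=(\phi^*_{j,\sigma})'\,\phi'_{j-1,\sigma}.
\end{equation}
In Eq.~(\ref{eq:new}) the term $x$ then means $\sum_\sigma x_\sigma$. Its sum over cells is $\phi_j^*\cdot e^{-\Delta h}\phi_{j-1}$, so Eqs.~(\ref{eq:weight}) and (\ref{eq:S}) agree.

Because $\re a_j=1$ and $v$ grows quadratically, there is a constant $c$, depending on $\Delta$, such that $|e^{-a_j\Delta v(n)}|\le c\,2^{-\sum_\sigma n_\sigma}$. Hence $|F_j(x)|\le c\exp(\sum_\sigma|x_\sigma|/2)$. On the integration domain $\phi^*$ is the conjugate of $\phi$, and $h\ge0$ implies $|\phi'|\le|\phi|$. It follows that
\begin{equation}
|\langle\phi_j|\hat B_j|\phi_{j-1}\rangle|\le c^M e^{(|\phi_j|^2+|\phi_{j-1}|^2)/4},\qquad
|e^{-S}|\le c^{MN_\tau}e^{-\sum_j|\phi_j|^2/2}.
\label{eq:gauss}
\end{equation}
The integral therefore converges absolutely.

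All operators in Eq.~(\ref{eq:B}) conserve particle number. The sector with $m$ particles has dimension $d_m\le(1+m)^{sM}$. By the Cauchy-Schwarz inequality, in this sector
\begin{equation}
\hat H_1\ge v_m\equiv\frac{\min_\sigma U_{\sigma\sigma}}{2sM}\,m^2-\Big(|\mu|+\tfrac12\max_\sigma U_{\sigma\sigma}\Big)m .
\label{eq:vm}
\end{equation}
Thus $\|\hat B\|\le e^{-\Delta v_m}$ there, and $\hat B$ is trace class.

Now restrict $\hat B$ to $m\le m_{\max}$. Its kernel is then a polynomial, and Gaussian integration gives Eq.~(\ref{eq:ZD}) for the restricted operator. The restriction only drops terms from the series bounded above, so Eq.~(\ref{eq:gauss}) still holds. Dominated convergence lets us send $m_{\max}\to\infty$. The vacuum contributes $1$ to the trace, and every other sector contributes a positive amount.

\section{Estimate of the discretization error}
\label{app:error}

Here we prove property (II) and Eq.~(\ref{eq:lead}). In the $m$-particle sector all operators are matrices, and $\|\hat H_0\|+\|\hat H_1\|\le L_m\equiv L(1+m)^2$ for some $L$. We denote the sector traces by $\mathcal Z_m$ and $\mathcal Z_{m,\Delta}$.

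\emph{Cancellation in one sector.} Put $X=-\Delta\hat H_0$, $Y=-\Delta\hat H_1$, $K=[X,Y]$, and $\lambda=\Delta L_m$. Suppose that $\lambda\le\lambda_0$, a small absolute constant. All series below then converge, and their remainders have dimension-independent norm bounds. We use the symmetric Baker-Campbell-Hausdorff formula~\cite{blanes},
\begin{equation}
\ln(e^{P/2}e^Qe^{P/2})=P+Q-\tfrac1{24}[P,[P,Q]]-\tfrac1{12}[Q,[P,Q]]+\cdots,
\label{eq:BCH}
\end{equation}
whose remaining terms are nested commutators of odd degree at least five. With $a_\pm=1\pm i\theta$, it gives $\hat B=e^{G_+}$ and $\hat B^\dagger=e^{G_-}$, where
\begin{equation}
G_\pm=X+a_\pm Y-\frac{a_\pm}{24}[X,K]-\frac{a_\pm^2}{12}[Y,K]+\mathcal O(\lambda^5).
\end{equation}
The product $\hat B\hat B^\dagger$ is similar to $e^{G_+/2}e^{G_-}e^{G_+/2}\equiv e^G$. Since $[G_+,G_-]=-2i\theta K+\mathcal O(\lambda^4)$, a second use of Eq.~(\ref{eq:BCH}) gives
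\begin{align}
G&=2(X+Y)-\frac{[X,K]}{12}-\frac{1-\theta^2}{6}[Y,K]
+\frac{i\theta}{12}[X+a_+Y,K]+\frac{i\theta}{6}[X+a_-Y,K]+\mathcal O(\lambda^5)\nonumber\\
&=2(X+Y)+\frac{3i\theta-1}{12}[X+Y,K]+\frac{3\theta^2-1}{12}[Y,K]+\mathcal O(\lambda^5).
\end{align}
Conjugation by $e^{(3i\theta-1)K/24}$ cancels the second term in the last line, and its other effects are $\mathcal O(\lambda^5)$. Setting $W=e^{(3i\theta-1)K/24}e^{-G_+/2}$, we obtain
\begin{equation}
W\hat B\hat B^\dagger W^{-1}=e^{-2\Delta(\hat H+\hat R)},\qquad
\|\hat R\|\le{\rm const}\cdot\big(|3\theta^2-1|\Delta^2L_m^3+\Delta^4L_m^5\big).
\label{eq:R}
\end{equation}
We take $\lambda_0$ small enough that $\|W^{\pm1}\|\le2$. By the hypothesis on $\theta$, we have $4\|\hat R\|\le\delta_m\equiv c_1\Delta^4(1+m)^{10}$, with $c_1$ independent of $m$, $\Delta$, and $\beta$.

\emph{Comparison of sector traces.} For Hermitian $P$ and arbitrary $Q$,
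\begin{equation}
|\Tr e^{-\beta(P+Q)}|\le e^{\beta\|Q\|}\Tr e^{-\beta P}.
\label{eq:holder}
\end{equation}
This follows by applying H\"older's inequality to $\Tr(e^{-\beta P/l}e^{-\beta Q/l})^l$ and sending $l\to\infty$.

The matrix $\hat H_\Delta=-(2\Delta)^{-1}\ln(\hat B\hat B^\dagger)$ is Hermitian. Taking the logarithm of Eq.~(\ref{eq:R}) near the identity gives $W\hat H_\Delta W^{-1}=\hat H+\hat R$. We apply Eq.~(\ref{eq:holder}) to $\hat H+\hat R$, and then to $W^{-1}\hat HW=\hat H_\Delta-W^{-1}\hat RW$. The two results give
\begin{equation}
|\ln\mathcal Z_{m,\Delta}-\ln\mathcal Z_m|\le\beta\delta_m .
\label{eq:sector}
\end{equation}

If instead $\lambda>\lambda_0$, the singular values of both $\hat B$ and $e^{-\Delta\hat H}$ lie in $[e^{-\lambda},e^\lambda]$. The left side of Eq.~(\ref{eq:sector}) is then at most $2\beta L_m\le2\beta\lambda_0^{-4}\Delta^4L_m^5$. After enlarging $c_1$, Eq.~(\ref{eq:sector}) holds in every sector.

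\emph{Sum over sectors.} Let $p_m=\mathcal Z_m/\mathcal Z$. Jensen's inequality gives
\begin{equation}
\ln\frac{\mathcal Z_\Delta}{\mathcal Z}=\ln\sum_mp_m\frac{\mathcal Z_{m,\Delta}}{\mathcal Z_m}\ge-\beta\sum_mp_m\delta_m .
\end{equation}
The same inequality holds with the two ensembles exchanged. In both ensembles the partition function is at least $1$, and the sector trace is at most $d_me^{-\beta v_m}$. So both sets of probabilities are bounded by $\min(1,d_me^{-\beta v_m})$, which is at most $d_me^{-\beta_0v_m}$ for $\beta\ge\beta_0$. Equation~(\ref{eq:acc}) follows with
\begin{equation}
C=c_1\sum_m(1+m)^{10}d_me^{-\beta_0v_m},
\end{equation}
which is finite by Eq.~(\ref{eq:vm}).

\emph{Observables.} Fix $\beta$ and subtract $J\hat O$ from $\hat H_0$ or $\hat H_1$. Here $J$ is complex with $|J|\le J_0$, and $\|\hat O\|\le c_2(1+m)^2$ in each sector. We read $\hat B^\dagger$ as $\hat B$ with $\theta\to-\theta$, so that all sector traces are analytic in $J$. The derivation of Eq.~(\ref{eq:R}) did not use Hermiticity and still applies, with larger constants.

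Let $v_m'=v_m-2J_0c_2(1+m)^2$, and choose $J_0$ so small that $v_m'$ still grows quadratically. Each slice propagator has norm at most $e^{-\Delta v'_m}$, and $\|e^{-\tau\hat H}\|\le e^{-\tau v_m'}$ for $\tau\ge0$. In sectors with $\lambda\le\lambda_0$ and $\delta_m\le1$, the Dyson series in $\hat R$ gives
\begin{equation}
|\mathcal Z_{m,\Delta}(J)-\mathcal Z_m(J)|\le d_me^{-\beta v_m'}\big(e^{\beta\delta_m}-1\big)\le{\rm const}\cdot\delta_m\,d_me^{-\beta v_m'} .
\end{equation}
In all other sectors $\delta_m$ exceeds a fixed positive number, so the trivial bound $2d_me^{-\beta v_m'}$ has the same form. Summing over $m$ gives $\mathcal Z_\Delta(J)-\mathcal Z(J)=\mathcal O(\Delta^4)$ uniformly on the disk. Cauchy's estimates transfer this bound to every derivative at $J=0$. Since both partition functions are at least $1$ there, it also holds for the derivatives of their logarithms.

Finally, let $\theta^2=1/3$. The series $G$ has only odd degrees, and conjugation by an exponential of $K$ preserves this. Therefore $\hat R=\Delta^4\hat R_5+\mathcal O(\Delta^6L_m^7)$. We keep the first Dyson term explicitly and bound the rest as above, using $\delta_m\le{\rm const}\cdot\delta_m^{3/2}$ in the excluded sectors. This gives Eq.~(\ref{eq:lead}).

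\section{Stability of the saddle points}
\label{app:stab}

Here we prove property (III). The argument uses reflection symmetry in imaginary time, in the spirit of Ref.~\cite{fils}, to control the linearized Langevin flow; for the latter see also Ref.~\cite{aarts}.

Write $\phi=(y_1+iy_2)/\sqrt2$ and $\phi^*=(y_1-iy_2)/\sqrt2$, and collect all components in a vector $y$. This change of variables is unitary. It turns the noiseless Eq.~(\ref{eq:CL}) into $\partial_ty=-\nabla S$, and the integration domain is the set of real $y$. On that domain $|\langle\phi_j|\hat B^\dagger|\phi_{j-1}\rangle|=|\langle\phi_{j-1}|\hat B|\phi_j\rangle|$, so
\begin{equation}
\re S=\sum_{j\ {\rm even}}\big[f(\phi_j,\phi_{j-1})+f(\phi_j,\phi_{j+1})\big].
\label{eq:ReS}
\end{equation}

\emph{Fixed points.} Take a real $y$ of period two in $j$, at which $f$ is finite. The matrix elements of $\hat B$ and $\hat B^\dagger$ are then complex conjugates. Hence $S=N_\tau f(\phi_{\rm e},\phi_{\rm o})$ on such configurations, with no imaginary part. The action is invariant under $j\to j+2$, so $\nabla S$ also has period two. Its components on one pair of slices are therefore $2\nabla f$, and they vanish at a critical point of $f$.

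\emph{Stability.} The linearized flow is $\partial_t\delta y=-(\mathsf H_R+i\mathsf H_I)\delta y$. Here $\mathsf H_R$ and $\mathsf H_I$ are the real symmetric Hessians of $\re S$ and $\im S$ on the integration domain. For any complex $\delta y$,
\begin{equation}
\partial_t|\delta y|^2=-2\,\delta y^\dagger\mathsf H_R\,\delta y .
\end{equation}
By Eq.~(\ref{eq:ReS}), $\mathsf H_R$ is a sum of copies of the Hessian of $f$, one for each link. If that Hessian is positive semidefinite, then $|\delta y|$ cannot increase.

Conversely, perturbations of period two form an invariant subspace, on which the flow is generated by $-2$ times the Hessian of $f$. A negative eigenvalue of that Hessian gives exponential growth.

\emph{Existence of the minimum.} Equation~(\ref{eq:gauss}) gives $f\ge(|\phi_{\rm e}|^2+|\phi_{\rm o}|^2)/4-M\ln c$. The function $f$ is continuous with values in $(-\infty,+\infty]$, and $f(0,0)=0$. It therefore attains a minimum, at which the matrix element of $\hat B$ is nonzero. By Eq.~(\ref{eq:ReS}), the corresponding configuration minimizes $\re S$ over the whole integration domain.

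\emph{Uniform gas.} Let $s=1$ and let $h$ annihilate constant fields. Write $F$ for $F_j$ on even slices and put $x(r)=(\phi_{\rm e}^*)'(r)\phi_{\rm o}'(r)$. Since $|\phi'|\le|\phi|$,
\begin{equation}
f\ge\sum_r\big[|x(r)|-\ln|F(x(r))|\big]\ge M\min_{x\in\mathbb C}\big[|x|-\ln|F(x)|\big].
\label{eq:unif}
\end{equation}
Let $x_0$ be a minimizer on the right. Equality holds for constant fields of equal modulus with $\phi_{\rm e}^*\phi_{\rm o}=x_0$. For $\mu>0$ we have $F(0)=1$ and $|F'(0)|=e^{\Delta\mu}>1$. The bracket is then negative at some small $x$, so $x_0\ne0$.

\section{Comparison to Bogoliubov and two-body theory}
\label{app:bench}

\emph{Linearization.} Consider a real uniform saddle point with $x_j=x_0$, so that $\mathcal U_j'(x_0)=0$. Define $b_j=x_0\,\mathcal U_j''(x_0)$ and $z=e^{-\Delta\epsilon_k}$. The linearized forces on $\delta\phi_j(k)$ and $\delta\phi_{j-1}^*(-k)$ are
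\begin{align}
\delta\frac{\partial S}{\partial\phi_j^*}&=\delta\phi_j-z\big[(1-b_j)\delta\phi_{j-1}-b_j\delta\phi_j^*\big],\nonumber\\
\delta\frac{\partial S}{\partial\phi_{j-1}}&=\delta\phi^*_{j-1}-z\big[(1-b_j)\delta\phi_j^*-b_j\delta\phi_{j-1}\big].
\label{eq:lin}
\end{align}
For the first-order action, $x_0=\mu/U$ and $b_j=\Delta\mu$ exactly. The $k=0$ perturbation $\delta\phi_j=-\delta\phi_j^*\propto(-1)^j$ is an eigenvector of Eq.~(\ref{eq:lin}) with eigenvalue $2(1-\Delta\mu)$. This is the instability quoted in the main text.

For the new action, let $n_0=\mu/U\to\infty$ at fixed $\Delta\mu$. The function $e^{-x}F_j(x)$ is a Poisson average of $e^{-a_j\Delta v(n)}$, and $v(n)={\rm const}+U(n-n_0-\frac12)^2/2$. For $\xi=x-n_0$ of order $\sqrt{n_0}$, the Poisson weights approach a Gaussian of mean $x$ and variance $n_0$. The Gaussian integral gives
\begin{equation}
\mathcal U_j(x)\simeq{\rm const}+\frac{b_j\,\xi^2}{2n_0},\qquad b_j=\frac{a_j\Delta\mu}{1+a_j\Delta\mu}.
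\end{equation}
In this window the bracket in Eq.~(\ref{eq:unif}) is, up to a constant, $[(\im\xi)^2+\re(b_j\xi^2)]/2n_0$. The quadratic form in the numerator has trace $1$ and determinant $\Delta\mu/|1+a_j\Delta\mu|^2>0$. Outside the window $e^{-|x|}|F_j(x)|$ is relatively small, because the weights either miss the minimum of $v$ or oscillate. The minimum is therefore at $x_0\simeq\mu/U$ for every $\Delta$.

\emph{Spectrum.} Setting Eq.~(\ref{eq:lin}) to zero gives the recursion
\begin{equation}
\begin{pmatrix}\delta\phi_j\\ \delta\phi_j^*\end{pmatrix}
=\begin{pmatrix}z(1-\kappa_j)&-\kappa_j\\ \kappa_j&(1+\kappa_j)/z\end{pmatrix}
\begin{pmatrix}\delta\phi_{j-1}\\ \delta\phi_{j-1}^*\end{pmatrix},\qquad
\kappa_j=\frac{b_j}{1-b_j}.
\end{equation}
Each matrix has unit determinant, so the product of two consecutive ones has eigenvalues $e^{\pm2\Delta E_k}$. Half of its trace is the right side of Eq.~(\ref{eq:bog}).

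\emph{Two particles.} At $\mu=0$ and zero total momentum, $\hat H_1$ is $U$ times a rank-one projector. Its matrix elements between the two-particle plane waves $(k,-k)$ all equal $U/M$. In the free ground state, the connected correlation of two insertions $l$ slices apart is therefore $(U/M)^2\sum_{k\ne0}e^{-2\Delta\epsilon_k|l|}$. The average of $a_ja_{j+l}$ over $j$ is $1-(-1)^l\theta^2$. The second cumulant thus gives
\begin{equation}
E^{(2)}=-\frac{U^2}{M^2}\sum_{k\ne0}\frac\Delta2\sum_{l\in\mathbb Z}\big[1-(-1)^l\theta^2\big]e^{-2\Delta\epsilon_k|l|}.
\end{equation}
The two geometric sums equal $\coth\Delta\epsilon_k$ and $\tanh\Delta\epsilon_k$, which gives Eq.~(\ref{eq:w}).

For the first-order action, the two-particle interaction propagator is $1-\Delta\hat H_1$. The terms with $l\ne0$ are those above at $\theta=0$, and they sum to the weight $2u/(e^{2u}-1)$. The $l=0$ contribution is replaced by the single term $+\Delta U^2/2M^2$.

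\end{document}
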